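\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\Pb}{\{\cdot\,,\cdot\}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cycl}{\operatorname{cycl}}

\title[Poisson algebras of finite rank]
{Deformation quantization of polynomial Poisson algebras of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Penkava and Vanhaecke showed that a polynomial Poisson algebra, in any
number of variables, has a deformation quantization of order three. The
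known formulas for the higher orders contain traces, which may diverge
when there are infinitely many variables. We prove that a deformation
quantization to all orders exists whenever the Poisson matrix has finite
rank, with no condition on the number of variables or on the
singularities of the bracket. It is the quantized enveloping algebra of
a corrected bracket, and all correction terms have finite rank.
Existence also holds for extensions of such algebras by an arbitrary Lie
algebra. An example shows that the condition on the rank cannot be
dropped.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $A$ be a commutative algebra over a field $\F$ of characteristic
zero. In Gerstenhaber's deformation theory \cite{ger} one looks for
associative products on $A^h=A[[h]]$ of the form
\begin{equation}\label{star}
  p\star q=pq+h\pi_1(p,q)+h^2\pi_2(p,q)+\cdots.
\end{equation}
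The cochains $\pi_k$ are found one at a time, and each step meets an
obstruction in the Hochschild cohomology of $A$. In the quantization
problem of \cite{bffls} the first cochain is prescribed by a Poisson
bracket, $\pi_1=\frac12\Pb$. As in \cite{pv}, we call \eqref{star} a
\emph{deformation quantization} of the bracket if, in addition, $\pi_k$
is symmetric for even $k$ and antisymmetric for odd $k$.

Which brackets on a polynomial algebra $A=\F[x_i]_{i\in\I}$ can be
quantized? Penkava and Vanhaecke \cite{pv} studied this question for an
arbitrary index set $\I$. They obtained a deformation quantization of
order three from a quantized enveloping algebra, computed the
obstruction at order four, and found a correction term which cancels it.
For finite $\I$, Kontsevich's theorem \cite{kon} gives all orders. For
infinite $\I$ there is a difficulty. Write $X_{ij}=\{x_i,x_j\}$ and
denote partial derivatives by superscripts. Both the correction term of
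\cite{pv} and Kontsevich's formula contain traces, or \emph{wheels},
such as
\begin{equation}\label{wheel}
  \sum_{j,l\in\I}X_{ij}^lX_{kl}^j,
\end{equation}
and these sums need not be finite. Dito \cite{dit} and Willwacher
\cite{wil} proved that no universal formula avoids wheels beyond order
three, and Shoikhet \cite{sho} described the corresponding failure of
the formality theorem in infinite dimension.

Some brackets with divergent wheels are known to be quantizable, because
they come from a regular object of finite size. This object can be a
triangular $r$-matrix (Drinfeld \cite{dri}), a projective module of
Hamiltonian derivations (Donin \cite{don}), or a Lie algebroid of finite
rank (Calaque \cite{cal}, Calaque and Van den Bergh \cite{cvb}). Our
main result needs no such object.

\smallskip
\emph{If the matrix $(X_{ij})$ has finite rank, then $(A,\Pb)$ has a
formal deformation quantization, whatever the cardinality of $\I$}
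(Theorem \ref{main}).
\smallskip

Over $\mathbb C$ the hypothesis says only that, at each point, the
Hamiltonian vector fields span a finite-dimensional space. The rank may
drop in any manner. We will give a bracket of rank two whose wheels
diverge and which comes from no Lie algebroid of finite rank.

We also carry the correction procedure of \cite{pv} through all orders.
There are biderivations $Z_1,Z_2,\dots$, each of finite rank, such that
the quantized enveloping algebra of $\Pb+h^2Z_1+h^4Z_2+\cdots$ has the
Poincar\'e--Birkhoff--Witt property (Theorem \ref{env}). Moreover,
existence persists when an algebra of finite rank is extended by a Lie
algebra of any dimension (Theorem \ref{affine}). That statement contains
both Kontsevich's existence theorem for polynomial algebras and the
quantization of arbitrary constant and linear brackets. Without the
condition on the rank all three theorems are false. We do not
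characterize the quantizable brackets of infinite rank, and we do not
obtain closed formulas for the $\pi_k$.

The proof has two parts. First we show that a bracket of finite rank is
a finite sum of products of derivations of $A$, without denominators.
This places the problem in the complex of Hochschild cochains that are
built from finitely many derivations. Then we show that this complex is
formal. Here we rely on Tamarkin's theorem \cite{tam,hin} and follow the
method of Dolgushev, Tamarkin and Tsygan \cite{dtt}, who treat regular
algebras. The comparison object $\fk$ of Section \ref{formal} and Lemma
\ref{vanish} are essentially theirs. What we add to their method is the
choice of the complex, and the observation that flatness of the module
of derivations replaces all finiteness assumptions. The resulting
product is not given by a formula in graphs, so there is no conflict
with \cite{dit,wil}.

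The paper is arranged as follows. Section \ref{rank} describes the
brackets of finite rank. In Section \ref{hoch} we introduce the complex
of decomposable operators and compute its cohomology, and in Section
\ref{formal} we prove that it is formal. The deformation quantization is
constructed in Section \ref{constr} and related to the enveloping
algebra in Section \ref{envel}. Section \ref{ext} treats extensions by
Lie algebras. The last section contains the two examples.

\section{Poisson brackets of finite rank}\label{rank}
In this section $V$ is a vector space with basis $\{x_i\}_{i\in\I}$ and
$A=\cS(V)$ is its symmetric algebra. We write $K$ for the field of
fractions of $A$ and $L$ for the $A$-module of all $\F$-linear
derivations of $A$. A derivation may take arbitrary values on the $x_i$,
so $L$ is the direct product $A^\I$.

\begin{dfn}
The \emph{rank} of an antisymmetric biderivation $\varphi$ of $A$ is the
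rank over $K$ of the matrix $(\varphi(x_i,x_j))_{i,j\in\I}$.
\end{dfn}

When $\F=\mathbb C$, the rank is finite as soon as it is finite at every
point of $\mathbb C^\I$. Indeed, countably many non-zero minors stay
non-zero when the variables occurring in them are given values which are
algebraically independent over the field generated by their
coefficients.

The flatness statement in the following lemma is a special case of a
theorem of Chase \cite{cha}.

\begin{lma}\label{flat}
The kernel of a finite matrix over $A$ is a finitely generated
$A$-module, and $L$ is a flat $A$-module.
\end{lma}
\begin{proof}
The entries of the matrix lie in a polynomial subalgebra $A_0$ in
finitely many variables. The first claim follows because $A_0$ is
noetherian and $A$ is free over $A_0$.

Now suppose that $\sum_{k=1}^ma_kY_k=0$, with $a_k\in A$ and $Y_k\in L$.
Let $s_1,\dots,s_n\in A^m$ generate the relations among the $a_k$. For
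every $i$ we can write $Y_k(x_i)=\sum_ls_{lk}b_{li}$ with $b_{li}\in A$.
Define derivations by $Y_l'(x_i)=b_{li}$. Then $Y_k=\sum_ls_{lk}Y_l'$
and $\sum_ka_ks_{lk}=0$, which is the equational criterion for flatness.
\end{proof}

Over $K$, a biderivation of finite rank is clearly a finite sum of
products of derivations. We need to know that denominators can be
avoided, at the price of using more derivations.

\begin{prp}\label{dec}
An antisymmetric biderivation $\varphi$ of $A$ has finite rank if and
only if there are finitely many $Y_\alpha,Y_\alpha'\in L$ such that
\begin{equation}\label{sum}
  \varphi(p,q)=\sum_\alpha
  \bigl(Y_\alpha(p)Y_\alpha'(q)-Y_\alpha'(p)Y_\alpha(q)\bigr).
\end{equation}
\end{prp}
\begin{proof}
A sum \eqref{sum} has finite rank. Conversely, suppose that
$\varphi_{ij}=\varphi(x_i,x_j)$ has rank $r>0$, and let the rows indexed
by $\I_0\subset\I$ be a basis of the row space. By antisymmetry the
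matrix $P=(\varphi_{ab})_{a,b\in\I_0}$ has determinant $\Delta\neq0$.
Put $v_i=(\varphi_{ai})_{a\in\I_0}\in A^r$ and
$\omega(v,v')=-v^tP^{-1}v'$. Then $\varphi_{ij}=\omega(v_i,v_j)$, and
$\Delta\omega$ takes values in $A$ on $A^r$.

For any subset $T\subset A^r$ let
\[
  T^\perp=\{v\in A^r\mid\omega(v,t)\in A\text{ for all }t\in T\}.
\]
We claim that this module is finitely generated. Since $A$ is a unique
factorization domain, $A/(\Delta)$ embeds in the artinian ring
$\bar A=\prod_qA_{(q)}/(\Delta)$, where $q$ runs over the prime factors
of $\Delta$. So $\omega(v,t)\in A$ if and only if $\Delta\omega(v,t)$
vanishes in $\bar A$. The submodule of $\bar A^r$ spanned by $T$ is
spanned by a finite subset $T_0\subset T$, and therefore
$T^\perp=T_0^\perp$. The latter is a projection of the kernel of a
finite matrix, so the claim follows from Lemma \ref{flat}.

Take $T=\{v_i\}_{i\in\I}$ and $N=T^{\perp\perp}$. Then $T\subset N$.
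Also $T\subset T^\perp$, which gives $N\subset T^\perp$, hence
$\omega(N,N)\subset A$. Let $n_1,\dots,n_m$ generate $N$, and choose
$Y_1,\dots,Y_m\in L$ such that $v_i=\sum_\alpha Y_\alpha(x_i)n_\alpha$
for all $i$. The biderivations $\varphi$ and
\[
  \sum_{\alpha<\beta}\omega(n_\alpha,n_\beta)
  (Y_\alpha\otimes Y_\beta-Y_\beta\otimes Y_\alpha)
\]
agree on the generators of $A$, so they are equal.
\end{proof}

\section{Hochschild cohomology and decomposable operators}\label{hoch}
In this section and the next, $A$ may be any integral domain over $\F$,
with field of fractions $K$, and $L$ may be any flat $A$-module of
derivations of $A$ which is closed under commutators. We put
\[
  B=\bigoplus_{n\ge0}\Lambda_A^nL .
\]
These are the algebraic exterior powers, without any completion. With
the wedge product and the Schouten bracket, $B$ is a Gerstenhaber
algebra.

\begin{dfn}
A Hochschild $n$-cochain of $A$ is \emph{decomposable} if it is a finite
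sum of cochains
\begin{equation}\label{mono}
  (p_1,\dots,p_n)\mapsto a\,u_1(p_1)\cdots u_n(p_n),
\end{equation}
where $a\in A$ and each $u_i$ is a composition of one or more elements
of $L$. We denote the space of these cochains by $D^n$, with $D^0=A$.
\end{dfn}

By the Leibniz rule, $D=\bigoplus D^n$ is stable under the Hochschild
coboundary $\delta$, under the cup product, and under the braces, which
insert cochains into a given cochain. In particular $D[1]$ is a
differential graded Lie algebra for the Gerstenhaber bracket.

\begin{thm}\label{hkr}
The antisymmetrization map $B\to D$,
\[
  Y_1\wedge\dots\wedge Y_n\mapsto\frac1{n!}\sum_{\lambda\in S_n}
  \operatorname{sgn}(\lambda)\,
  Y_{\lambda(1)}\otimes\dots\otimes Y_{\lambda(n)},
\]
induces an isomorphism $B\cong H(D)$.
\end{thm}
\begin{proof}
Filter $D$ by the total number of derivations in \eqref{mono}. Let
$\cS^+_AL$ be the part of positive degree of the symmetric algebra of
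$L$ over $A$. There is a natural surjection
\begin{equation}\label{gr}
  (\cS_A^+L)^{\otimes_An}\to\operatorname{gr}D^n,
\end{equation}
and we show that it is injective.

If $\varphi\in D^n$ has filtration at most $k$ and $f_1,\dots,f_n\in A$,
then the series
\[
  e^{-t(f_1+\dots+f_n)}\varphi(e^{tf_1},\dots,e^{tf_n})
\]
is a polynomial in $t$ of degree at most $k$. Its coefficient of $t^k$
is obtained from the terms with $k$ derivations by replacing every
derivation $Y$ in the $i$-th place by $Y(f_i)$. Hence an element $s$ of
degree $k$ in the kernel of \eqref{gr} vanishes under all these
substitutions. Over $K$ we can express $s$ in terms of linearly
independent derivations $Y_1,\dots,Y_r$. The vectors
$(Y_1(f),\dots,Y_r(f))$, for $f\in A$, form an $\F$-subspace which spans
$K^r$, so they are Zariski dense in $K^r$. Thus $s$ vanishes over $K$.
The source of \eqref{gr} is flat, hence torsion-free, so $s=0$.

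It follows that $\operatorname{gr}D$ is the reduced cobar complex of the
symmetric coalgebra $\cS_AL$. For a free module of finite rank it is
classical that antisymmetrization identifies the cohomology of this
complex with the exterior algebra. The same holds for the flat module
$L$, which is a filtered colimit of such modules. As the filtration of
$D$ is exhaustive and bounded below, the theorem follows.
\end{proof}

Signs are chosen as usual, so that this is an isomorphism of
Gerstenhaber algebras. To keep track of parity we will use the
involution
\[
  (\iota\varphi)(p_1,\dots,p_n)=(-1)^{(n-1)(n-2)/2}\varphi(p_n,\dots,p_1).
\]
It is an automorphism of the differential graded Lie algebra $D[1]$, and
it acts on $\Lambda^n_AL$ by $(-1)^{n-1}$.

\section{Formality of the complex of decomposable operators}\label{formal}
Our aim is now to show that the Lie algebras $B[1]$ and $D[1]$ are
quasi-isomorphic. We first recall the result of Tamarkin that we use.

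For a graded vector space $E$, let $\cL(E)$ be the cofree conilpotent
Lie coalgebra on $E[1]$. It is spanned by the non-empty words
$(e_1,\dots,e_k)$ modulo shuffle products, and its cobracket is the
antisymmetrized deconcatenation. An element of $\cL(E)$ is determined by
its cobracket and its part of length one. So a structure of differential
graded Lie bialgebra on $\cL(E)$ is determined by its \emph{components}.
These are the part of length one $m_k$ of the differential of a word of
length $k$, and the part of length one $m_{k,l}$ of the bracket of two
words of lengths $k$ and $l$. As operations on $E$ they have degrees
\begin{equation}\label{deg}
  \deg m_k=2-k,\qquad \deg m_{k,l}=1-k-l.
\end{equation}
A Gerstenhaber algebra such as $B$ gives a structure of this kind, whose
only components are the product $m_2$ and the bracket $m_{1,1}$.

\begin{thm}[Tamarkin \cite{tam}; see also \cite{hin,dtt}]\label{tamarkin}
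Let $C$ be the Hochschild cochain complex of an associative
$\F$-algebra. Then $\cL(C)$ has a structure of differential graded Lie
bialgebra in which $m_1$ is the Hochschild differential, $m_2$ is the
graded symmetrization of the cup product, and $m_{1,1}$ is the
Gerstenhaber bracket. Every component other than $m_1$ is a linear
combination of compositions of cup products and braces, with
coefficients which do not depend on the algebra.
\end{thm}

These components preserve $D$, so $\cL(D)$ is a differential graded Lie
bialgebra. The space $A\oplus L$ is contained in both $B$ and $D$. Let
\[
  \fk=\fk_0\oplus\fk_1\subset\cL(A\oplus L),
\]
where $\fk_j$ is spanned by the words with exactly $j$ letters from $L$.
This is a Lie subcoalgebra of both $\cL(B)$ and $\cL(D)$. We have
$\fk_0=\cL(A)$. The shuffle relations allow one to move the letter from
$L$ to the front, and the words $(Y,a_1,\dots,a_k)$ identify $\fk_1$
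with $\bigoplus_{k\ge0}L\otimes A[1]^{\otimes k}$.

\begin{lma}\label{vanish}
The space $\fk$ is a differential graded Lie subbialgebra of $\cL(B)$
and of $\cL(D)$, and the two induced structures coincide.
\end{lma}
\begin{proof}
Let $a,b,c\in A$ and $Y,Y'\in L$. On $\fk$ the component $m_1$ vanishes,
while $m_2$ and $m_{1,1}$ are the same for $B$ and for $D$. Since $D$ is
zero in negative degrees, \eqref{deg} leaves only two further
components. By Theorem \ref{tamarkin} they have the form
\begin{align*}
  m_3(Y,a,b)&=\kappa\,Y(a)b+\lambda\,aY(b),\\
  m_{2,1}(Y,a;Y')&=\mu\,Y(Y'(a))+\nu\,Y'(Y(a)),
\end{align*}
where the four constants do not depend on the algebra.

The square of the differential vanishes on $(Y,a,b,c)$. This gives
\begin{align*}
  0&=m_3(aY,b,c)-m_3(Y,ab,c)+m_3(Y,a,bc)-m_3(Y,a,b)c\\
   &=-\kappa\,Y(a)bc+\lambda\,abY(c).
\end{align*}
Testing this on a polynomial algebra we find $\kappa=\lambda=0$. Next,
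the bracket with the one-letter word $Y'$ is a coderivation which
commutes with the differential. On $(Y,a,b)$ this gives
\begin{align*}
  0&=m_{2,1}(aY,b;Y')-m_{2,1}(Y,ab;Y')+m_{2,1}(Y,a;Y')b\\
   &=-(\mu+\nu)Y(a)Y'(b)-\mu\,Y'(a)Y(b),
\end{align*}
so that $\mu=\nu=0$.

Thus all components agree on $\fk$. In $\cL(B)$ the differential of a
word of $\fk$ has the same number of letters from $L$, and the bracket
of two such words lowers the total number by one. So $\fk$ is a
subbialgebra of $\cL(B)$. By induction on the length of the words, the
differential and the bracket of $\cL(D)$ take the same values on $\fk$,
because these values have the same cobracket and the same part of length
one.
\end{proof}

For a differential graded Lie bialgebra $\fh$, let
$G(\fh)=\cS^+(\fh[-1])$ be the free graded commutative algebra without
unit on $\fh[-1]$. The differential and the cobracket of $\fh$ define
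the Chevalley--Eilenberg differential on $G(\fh)$, and the bracket
extends by the Leibniz rule. In this way $G$ is a functor to
differential graded Gerstenhaber algebras. We use two standard maps
(see \cite[Chapter 11]{lv}).

The first is the inclusion $\eta:E\to G(\cL(E))$ of the one-letter
words. It preserves differentials and brackets, and it is multiplicative
on cohomology. It is a quasi-isomorphism: filter by the total number of
letters, and use that the Chevalley--Eilenberg cohomology of a cofree
Lie coalgebra consists of its cogenerators. The second is the algebra
map $\varepsilon:G(\cL(B))\to B$ which is the identity on one-letter
words and kills all longer words. It is a morphism of differential
graded Gerstenhaber algebras.

\begin{lma}\label{res}
The restriction $\varepsilon:G(\fk)\to B$ is a quasi-isomorphism.
\end{lma}
\begin{proof}
The differential of $G(\fk)$ preserves the number $n$ of letters from
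$L$, so we may fix $n$. For $n=0$ the map
$\varepsilon:G(\cL(A))\to A$ is left inverse to $\eta$, hence is a
quasi-isomorphism. Adjoining units, we obtain a quasi-isomorphism from
$R=\cS(\fk_0[-1])$ to $A^+=\F\oplus A$.

For $n\ge1$ the complex is $R\otimes\cS^n(\fk_1[-1])$. Filter it by the
number of letters in the second factor. On the associated graded complex
only the differential of $R$ remains, so the map to
$A^+\otimes\cS^n(\fk_1[-1])$ is a quasi-isomorphism. The latter complex
is $\cS^n_{A^+}(M[-1])$, where
\[
  M=\fk_1\otimes A^+=\bigoplus_{k\ge0}L\otimes A[1]^{\otimes k}\otimes A^+.
\]
The differential of $\fk_1$ multiplies adjacent letters. The only part
of the cobracket which survives in $M$ moves the last letter into $A^+$.
Hence $M$ is the bar resolution of $L$ by free $A^+$-modules.

Now $A^+\cong\F\times A$, so $L$ is flat over $A^+$. Therefore the
$n$-th tensor power of $M$ over $A^+$ is a resolution of
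$L^{\otimes_An}$. Taking coinvariants of the symmetric group, which is
exact in characteristic zero, we see that
$\cS^n_{A^+}(M[-1])\to\Lambda^n_AL[-n]$ is a quasi-isomorphism.
\end{proof}

Together these results give the following theorem.

\begin{thm}\label{formality}
There is an $L_\infty$ quasi-isomorphism $F:B[1]\to D[1]$ which induces
the isomorphism of Theorem \ref{hkr} and commutes with $\iota$.
\end{thm}
\begin{proof}
By Lemma \ref{vanish} we have morphisms of differential graded Lie
algebras
\[
  B[1]\xleftarrow{\ \varepsilon\ }G(\fk)[1]\longrightarrow
  G(\cL(D))[1]\xleftarrow{\ \eta\ }D[1].
\]
The outer two are quasi-isomorphisms, the left one by Lemma \ref{res}.
The resulting map $B\to H(D)$ is multiplicative and is the identity on
$A$ and on $L$. So it is the isomorphism of Theorem \ref{hkr}, and the
middle arrow is a quasi-isomorphism as well.

It remains to deal with $\iota$. Choose a contraction of $D$ onto $B$
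which commutes with $\iota$. Homotopy transfer gives a minimal
$L_\infty$ algebra $B'$ on the space $B[1]$, on which $\iota$ acts
linearly, and an equivariant quasi-isomorphism $F':B'\to D[1]$.
Quasi-isomorphisms have $L_\infty$ quasi-inverses \cite[Section 4]{kon},
so the first part of the proof yields an $L_\infty$ isomorphism
$\Phi:B[1]\to B'$ whose linear part is the identity.

The involutions $\iota$ and $\iota'=\Phi^{-1}\iota\Phi$ of the
$L_\infty$ algebra $B[1]$ have the same linear part. Hence
$g=\iota'\iota$ is locally unipotent on the symmetric coalgebra of
$B[2]$, and $g^{1/2}=\exp(\frac12\log g)$ is an $L_\infty$ automorphism.
From $\iota g\iota=g^{-1}$ we get
$\iota'g^{1/2}=g\iota g^{1/2}=g^{1/2}\iota$. Thus $F=F'\Phi g^{1/2}$
commutes with $\iota$.
\end{proof}

\section{Construction of the deformation quantization}\label{constr}
From now on $A=\cS(V)$ is again a polynomial algebra and $L$ is the
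module of all its derivations. By Lemma \ref{flat} the results of the
last two sections apply.

\begin{thm}\label{main}
Let $A$ be a polynomial algebra, in any number of variables, over a
field of characteristic zero. Every Poisson bracket of finite rank on
$A$ has a formal deformation quantization. More precisely, a Poisson
bracket on $A$ has a formal deformation quantization with decomposable
cochains if and only if its rank is finite.
\end{thm}
\begin{proof}
For $\varphi\in D^2$ the matrix $(\varphi(x_i,x_j))$ is a finite sum of
matrices $(a\,u_1(x_i)u_2(x_j))$ of rank at most one. So the condition
is necessary.

Suppose that the rank is finite. By Proposition \ref{dec},
$\frac12\Pb$ is the image in $D^2$ of an element $\Pi\in\Lambda^2_AL$.
The image of $[\Pi,\Pi]$ in $D^3$ is a multiple of the Jacobiator of the
bracket, so it is zero. By Theorem \ref{hkr} we have $[\Pi,\Pi]=0$ in
$\Lambda_A^3L$, that is, $h\Pi$ is a Maurer--Cartan element. Let $F_k$
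be the components of the morphism of Theorem \ref{formality}, and put
\[
  \pi_k=\frac1{k!}F_k(\Pi,\dots,\Pi)\in D^2.
\]
Then $\sum h^k\pi_k$ is a Maurer--Cartan element of $D[1][[h]]$, which
means that \eqref{star} is associative. Since $\iota\Pi=-\Pi$, we have
$\pi_k(q,p)=(-1)^k\pi_k(p,q)$. Finally $\pi_1-\frac12\Pb$ is an
antisymmetric coboundary. Coboundaries of $1$-cochains are symmetric, so
it is zero.
\end{proof}

Theorem \ref{formality} also classifies these products, because an
$L_\infty$ quasi-isomorphism is bijective on gauge classes of
Maurer--Cartan elements \cite[Section 4]{kon}. The deformations
\eqref{star} with all $\pi_k\in D^2$, taken modulo the equivalences in
$1+hD^1[[h]]$, correspond bijectively to the formal Poisson brackets
$\sum_{k\ge1}h^k\Pi_k$ with all $\Pi_k$ of finite rank, taken modulo
$\exp(hL[[h]])$.

\section{The quantized universal enveloping algebra}\label{envel}
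In this section we show that our deformation comes from the enveloping
algebra of \cite{pv}, once the bracket has been corrected. Let $\cT(V)$
be the tensor algebra and $\sigma:A\to\cT(V)$ the symmetrization map.
For an antisymmetric bilinear map $P:V\times V\to A^h$, let $\cU(P)$ be
the quotient of $\cT(V)[[h]]$ by the $h$-adically closed ideal generated
by the elements
\begin{equation}\label{rel}
  x\otimes y-y\otimes x-h\,\sigma(P(x,y))\qquad(x,y\in V).
\end{equation}
Let $\tau:A^h\to\cU(P)$ be the map induced by $\sigma$. For $P=\Pb$,
Penkava and Vanhaecke showed that $\tau$ is bijective modulo $h^4$, but
in general not modulo $h^5$.

Fix a product $\star$ with decomposable cochains as in Theorem
\ref{main}. As in \cite{pv}, let $\sigma_\star:A^h\to A^h$ be the
composition of $\sigma$ with the homomorphism
$\cT(V)[[h]]\to(A^h,\star)$ which is the identity on $V$. The map
$\sigma_\star$ is the identity modulo $h$, so it is bijective. It is
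even in $h$, because reversing a $\star$-product of elements of $V$
amounts to replacing $h$ by $-h$.

\begin{lma}\label{sym}
The coefficients of $\sigma_\star$ and of $\sigma_\star^{-1}$ belong to
the algebra of operators $A\oplus D^1$.
\end{lma}
\begin{proof}
Let $\Sigma$ be the algebra of maps $V\to A$ generated by the constant
maps and the linear maps. It is stable under applying a derivation to
the values. For $u\in A\oplus D^1$ and $\xi\in V$, the expression
$e^{-t\xi}u(e^{t\xi})$, as a function of $\xi$, belongs to $\Sigma[t]$.
We call its value at $t=1$ the symbol of $u$. The symbol of
$Y_1\cdots Y_k$ is $Y_1(\xi)\cdots Y_k(\xi)$ plus products of fewer than
$k$ linear maps. Every linear map $V\to A$ extends to a derivation, so
by induction every element of $\Sigma$ is a symbol.

Write $\sigma_\star(e^{t\xi})=s(t,\xi)e^{t\xi}$. Since
$\sigma_\star(\xi^n)$ is the $n$-th $\star$-power of $\xi$, we have
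\[
  \frac{\partial s}{\partial t}
  =\sum_{k\ge1}h^ke^{-t\xi}\pi_k(\xi,se^{t\xi}),\qquad s(0,\xi)=1.
\]
By induction on $m$, the coefficient $s_m$ of $h^m$ in $s$ belongs to
$\Sigma[t]$. Also $s_m(t,\xi)=s_m(1,t\xi)$. The operator with symbol
$s_m(1,\xi)$ therefore agrees with the coefficient of $h^m$ in
$\sigma_\star$ on all powers $\xi^n$, and these span $A$. The statement
about $\sigma_\star^{-1}$ follows from the geometric series.
\end{proof}

\begin{thm}\label{env}
Let $\Pb$ be a Poisson bracket of finite rank on $A=\cS(V)$. There are
antisymmetric biderivations $Z_1,Z_2,\dots$, each of finite rank, such
that for
\[
  P=\Pb+h^2Z_1+h^4Z_2+\cdots
\]
the map $\tau:A^h\to\cU(P)$ is bijective and $\cU(P)\cong(A^h,\star)$.
\end{thm}
\begin{proof}
For $x,y\in V$ put
$P(x,y)=h^{-1}\sigma_\star^{-1}(x\star y-y\star x)$. This is even in $h$
and has constant term $\{x,y\}$. By Lemma \ref{sym}, each coefficient of
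$P$ is the restriction to $V\times V$ of an element of $D^2$. So it
extends to a biderivation of finite rank.

The homomorphism $\cT(V)[[h]]\to(A^h,\star)$ kills the elements
\eqref{rel}, so it induces $f:\cU(P)\to(A^h,\star)$ with
$f\tau=\sigma_\star$. Hence $\tau$ is injective. It is onto modulo $h$,
its source is complete and its target is separated, so it is also
surjective. Then $f=\sigma_\star\tau^{-1}$ is an isomorphism.
\end{proof}

\section{The extension to brackets of infinite rank}\label{ext}
Constant and linear brackets can be quantized even when their rank is
infinite. We now combine this fact with Theorem \ref{main}.

\begin{dfn}
Let $A$ be a polynomial Poisson algebra and $W$ a vector space. A
Poisson bracket on $A\otimes\cS(W)$ is an \emph{affine extension} of $A$
if it extends the bracket of $A$, and $\{W,A\}\subset A$ and
$\{W,W\}\subset W\oplus A$.
\end{dfn}

\begin{thm}\label{affine}
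Every affine extension of a polynomial Poisson algebra of finite rank
has a formal deformation quantization.
\end{thm}
\begin{proof}
For $w,w'\in W$ and $a\in A$ write $\{w,a\}=\alpha_w(a)$ and
$\{w,w'\}=[w,w']+\beta(w,w')$, where $[w,w']\in W$ and
$\beta(w,w')\in A$. Then $W$ is a Lie algebra. We denote its
Chevalley--Eilenberg differential by $d_W$.

For $\fg=B[1]$ or $\fg=D[1]$ consider the convolution Lie algebra
$\Hom(\Lambda W,\fg)[[h]]$, with differential $d_\fg+hd_W$. An element
of degree one has three components, with zero, one and two arguments in
$W$. For $\fg=B[1]$ the triple $h(\Pi,\alpha,\beta)$, taken with the
usual signs, is a Maurer--Cartan element: the four components of the
equation are the Jacobi identities with zero, one, two and three
arguments in $W$. Since $\Lambda W$ is a cocommutative differential
graded coalgebra, $F$ extends to the convolution algebras. We obtain a
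Maurer--Cartan element for $\fg=D[1]$. It consists of the product
$\star$ of Theorem \ref{main}, derivations
$\hat\alpha_w=h\alpha_w+\cdots$ of this product, and elements
$\hat\beta(w,w')=h\beta(w,w')+\cdots$ of $A^h$, which satisfy
\begin{gather*}
  [\hat\alpha_w,\hat\alpha_{w'}]-h\hat\alpha_{[w,w']}
  =[\hat\beta(w,w'),\,\cdot\,]_\star,\\
  \hat\alpha_w(\hat\beta(w',w''))-h\hat\beta([w,w'],w'')
  +\cycl(w,w',w'')=0.
\end{gather*}
The triple $h(\Pi,\alpha,\beta)$ is fixed by the involution which
combines $\iota$, $w\mapsto-w$ and $h\mapsto-h$. So is its image, which
means that $\hat\alpha$ and $\hat\beta$ are odd in $h$.

Let $Q$ be the $h$-adically complete algebra generated by $(A^h,\star)$
and $W$, with the relations
\[
  wa=aw+\hat\alpha_w(a),\qquad ww'=w'w+h[w,w']+\hat\beta(w,w').
\]
Order a basis of $W$ and apply the diamond lemma \cite{ber} modulo each
power of $h$. The overlaps $wab$ are resolved because $\hat\alpha_w$ is
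a derivation. The overlaps $ww'a$ and $ww'w''$ are resolved by the two
identities above. Hence $Q$ is topologically free over $\F[[h]]$, and
$Q/hQ=A\otimes\cS(W)$ with the given Poisson bracket.

By parity, $Q$ has an anti-involution which fixes $A$ and $W$ and sends
$h$ to $-h$. By averaging, choose a linear section $Q/hQ\to Q$ whose
image is fixed by it. This section identifies $Q$ with
$(A\otimes\cS(W))[[h]]$, and the product of $Q$ becomes a deformation
quantization.
\end{proof}

\section{Examples}
The first example shows that Theorem \ref{main} reaches brackets to
which neither Kontsevich's formula nor the formality theorem for Lie
algebroids of finite rank applies. The second one is included to show
that a hypothesis on the rank is needed.

\begin{exa}
Let $A=\F[x,y,z,w_1,w_2,\dots]$. Put $\phi=x^2+y^2+z^2$ and
$g(w)=w^5+w^3+\phi w^2$, and define
\begin{gather*}
  \{x,y\}=z,\qquad\{y,z\}=x,\qquad\{z,x\}=y,\\
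  \{w_n,y\}=z\,g(w_n),\qquad\{w_n,z\}=-y\,g(w_n),\qquad
  \{w_n,x\}=\{w_n,w_m\}=0.
\end{gather*}
Over $K$ this bivector is $\Pi=S\wedge R$, where
\[
  S=\partial_x-\frac xz\,\partial_z+\sum_ng(w_n)\partial_{w_n},\qquad
  R=z\partial_y-y\partial_z.
\]
The commutator $[S,R]$ kills $x$, $\phi$ and all $w_n$, so it is a
multiple of $R$. Hence we have a Poisson bracket of rank two, and
Theorem \ref{main} quantizes it. For $x_i=x_k=y$ the wheel \eqref{wheel}
contains the infinite sum $z^2\sum_ng'(w_n)^2$.

We claim that $\Pi$ does not come from $\Lambda^2_AE$ for any submodule
$E\subset L$ of finite rank which is closed under commutators. Suppose
that it does, and let $T_1,\dots,T_m\in E$ be a basis of $KE$. Since
$S=z^{-1}\{\cdot\,,y\}$ lies in $KE$, we have $[S,T_i]=\sum_ja_{ij}T_j$.
Choose $N$ such that all $a_{ij}$ and all $t_i=T_i(\phi)$ lie in
$K_0=\F(x,y,z,w_1,\dots,w_N)$. Apply the commutation relation to
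$w=w_{N+1}$, and put $w_n=0$ for $n>N+1$; this is compatible with $S$,
as $g(0)=0$. For the vector $b=(T_i(w))_i\in K_0[w]^m$ we find
\[
  \nabla b+gb'-g'b=tw^2.
\]
Here the prime is $\partial/\partial w$, and $\nabla=S-(a_{ij})$ acts on
the coefficients of $b$. Write $b=cg+\tilde b$, where $c\in K_0^m$ and
$\tilde b$ has no term in $w^5$. As $S(\phi)=0$, we get
\[
  \nabla\tilde b+g\tilde b'-g'\tilde b=tw^2-(\nabla c)g.
\]
If $\tilde b$ has degree $e$, the left hand side has degree $e+4$. So
$\tilde b=b_1w+b_0$. The coefficients of $w^5$, $w^4$ and $w^3$ give
$4b_1=\nabla c$, $b_0=0$ and $2b_1=\nabla c$. Hence $\tilde b$ and
$\nabla c$ vanish, and then $t=0$. Every $T\in E$ therefore kills
$\phi$, which forces $T(x)$ and $T(y)$ into the ideal $(x,y,z)$. But
then $z=\{x,y\}$ lies in the square of this ideal, a contradiction.
\end{exa}

\begin{exa}
We use the cubic polynomials of Groenewold's classical argument
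\cite{gro}. Let $P=\F[p,q,u,v]$ be the Poisson algebra with canonical
pairs $\{p,q\}=\{u,v\}=1$. Let $A$ be the tensor product of copies
$P_1,P_2,\dots$ of $P$, and write $f_n\in P_n$ for the copy of $f\in P$.
The bracket of $A$ is constant, of countable rank. Let $W\subset P$ be
the Lie algebra spanned by the monomials of degree at least three, and
denote by $e_H$ the generator of $\cS(W)$ which corresponds to $H\in W$.
The formulas
\[
  \{e_H,e_{H'}\}=e_{\{H,H'\}},\qquad\{e_H,f_n\}=\{H,f\}_n
\]
define an affine extension of $A$, in countably many variables. We show
that it has no deformation quantization of order four.

By \cite[Sections 5, 6 and 8]{pv}, such a quantization gives an
antisymmetric biderivation $Z$ such that, for all generators
$x_a,x_b,x_c$,
\begin{multline}\label{obs}
  \{Z(x_a,x_b),x_c\}+Z(\{x_a,x_b\},x_c)+\cycl(a,b,c)\\
  =X_{ij}X_{kl}X_{ab}^{ikm}X_{cm}^{jl}
  +2X_{ij}X_{kl}^iX_{ab}^{km}X_{cm}^{jl}+\cycl(a,b,c).
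\end{multline}
Repeated indices are summed, and these sums are finite. The additional
quadratic term in \cite{pv} is absent, because $\pi_2$ is symmetric.

Let $H,H'$ be cubic monomials in $p$ and $q$. Take $x_a=e_{uH'}$,
$x_b=v_n$ and $x_c=e_H$, so that $X_{ab}=H_n'$, $X_{bc}=0$ and
$X_{ca}=e_{u\{H,H'\}}$. Evaluate \eqref{obs} at the origin, where the
Hamiltonian vector field of every $e_J$ vanishes. If $n$ is so large
that $Z(x_c,x_a)$ does not involve $u_n$, one term remains on each side:
\[
  Z(e_{u\{H,H'\}},v_n)(0)
  =H_{ppp}H'_{qqq}-3H_{ppq}H'_{pqq}+3H_{pqq}H'_{ppq}-H_{qqq}H'_{ppp},
\]
where the subscripts denote derivatives. Now $\{p^3,q^3\}=9p^2q^2$ and
$\{p^2q,pq^2\}=3p^2q^2$. So for large $n$ the number
$\zeta=Z(e_{up^2q^2},v_n)(0)$ satisfies both $9\zeta=36$ and
$3\zeta=-12$, which is impossible.

Thus finite rank cannot be replaced by countable rank in Theorems
\ref{main}, \ref{env} and \ref{affine}. In the last of these it cannot
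be done even when the bracket of $A$ is constant.
\end{exa}

\end{document}
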